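# The Minkowski theorem for signed tropical convex sets, with optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaubert and Katz proved that every point of a compact max-plus convex set in dimension $n$ is a combination of at most $n+1$ extreme points. Max-plus space is one orthant of signed tropical space, and we extend the theorem to the whole of that space. Every compact set that is TC-convex in the sense of Loho and Skomra has an irredundant generating set. If the set has dimension $d$ and $k\le d$ coordinates change sign on it, each of its points needs at most $2^k+d-k$ generators. This is optimal for all $d$ and $k$. The case $k=0$ is the Gaubert–Katz theorem with $d+1$ in place of $n+1$. We also show that the Carathéodory number of TC-convexity, previously known to lie between $2^n$ and $n2^n+1$, equals $2^n$.

## 1. Introduction

### Setting

The exponential identifies the max-plus semiring with $(\mathbb R_+,\max,\times)$, and the signed tropical numbers with $\mathbb R$. We use this multiplicative notation. The *left sum* of two real numbers is
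$$a\triangleleft b=\begin{cases}a&\text{if }|a|\ge |b|,\\ b&\text{otherwise.}\end{cases}$$
It is associative, and we apply it to vectors coordinatewise. In each coordinate, *a left sum takes the value of its first term of largest absolute value*. The empty left sum is $0$.

A *left combination* of $x^1,\dots,x^q$ is a vector $\lambda_1x^1\triangleleft\dots\triangleleft\lambda_qx^q$ with $\lambda_j\ge0$ and $\max_j\lambda_j=1$. Following Loho and Skomra [LS, §3], a set $A\subseteq\mathbb R^n$ is *TC-convex* if:

* **(L)** every left combination of two points of $A$ lies in $A$;
* **(E)** if $x,y\in A$ differ only in the sign of one coordinate, then the ordinary segment $[x,y]$ lies in $A$.

Examples are the intersections of closed signed tropical halfspaces and the signed valuations of convex sets over Puiseux series [LS]. The *TO-convex* sets of Loho and Végh [LV] are also TC-convex. These are the sets that contain, for all their points $x,y$ and all $\lambda,\mu\geq 0$ with $\max(\lambda,\mu)=1$, the axis-parallel box with opposite corners $\lambda x\triangleleft\mu y$ and $\mu y\triangleleft\lambda x$. On $\mathbb R^n_+$ we have $\triangleleft=\max$, and both notions are exactly max-plus convexity.

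Write $\operatorname{conv}X$ for the smallest TC-convex set containing $X$. A *basis* of $A$ is a set $B$ with $\operatorname{conv}B=A$ and $b\notin\operatorname{conv}(B\setminus\{b\})$ for all $b\in B$.

A *left cone* is a set that contains $0$ and is closed under $\triangleleft$ and under multiplication by nonnegative scalars. A *TC-cone* is a left cone satisfying (E). Write $L(X)$ and $\operatorname{cone}X$ for the left cone and the TC-cone generated by $X$. Bases of TC-cones are defined as above, using $\operatorname{cone}$.

### Previous results

Helbig [H] proved a max-plus Krein–Milman theorem. Gaubert and Katz [GK, Theorem 3.2] proved that every point of a compact max-plus convex set $A\subseteq\mathbb R^n_+$ is a combination of at most $n+1$ extreme points. They also treated closed cones and closed unbounded sets.

Butkovič, Schneider and Sergeev [BSS] gave another proof for cones and bounded the number of generators needed for a vector by the size of its support. They also showed that a max-plus cone is generated by its extreme rays if and only if it has a basis. Poncet [P, Theorem 6.4] proved that every point of a compact subsemilattice of a topological distributive lattice of breadth $b$ is a join of at most $b$ extreme points. All these results concern a commutative idempotent addition without cancellation.

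In the signed setting, Loho and Végh [LV] observed that minimal generating sets of TO-convex sets need not be unique. Let $c_n$ be the least number such that, for all $X\subseteq\mathbb R^n$, every point of $\operatorname{conv}X$ is in the hull of at most $c_n$ points of $X$. Loho and Skomra [LS, §3] proved
$$2^n\le c_n\le n2^n+1 .$$
They also showed that real tropical linear spaces are generated by circuits. Olarte, Rincón and Smith [ORS, Theorem 3.35] describe the extreme rays of the part of such a space lying in one closed orthant. I know of no Minkowski theorem for general compact signed tropical convex sets, and of no better bounds on $c_n$.

### New results

For a nonempty $A\subseteq\mathbb R^n$, let $d(A)$ be its topological dimension. Let $k(A)$ be the minimum of $d(A)$ and the number of coordinates that take both positive and negative values on $A$. Put
$$N(A)=2^{k(A)}+d(A)-k(A).$$

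**Theorem 1 (signed Minkowski theorem).** *Every closed TC-cone has a basis. Every nonempty compact TC-convex set $A$ has a basis $B$, and every point of $A$ lies in the hull of at most $N(A)$ points of $B$. If $A\subseteq\mathbb R^n_+$, then $B$ is the set of extreme points of $A$, and $N(A)=d(A)+1\le n+1$.*

**Theorem 2 (exact count).** *Let $X\subseteq\mathbb R^n$ be nonempty and $A=\operatorname{conv}X$. Every point of $A$ lies in the hull of at most $N(A)$ points of $X$.*

*For all $0\le k\le d$, there is a compact TC-convex set $A\subseteq\mathbb R^d$ with $d(A)=d$ and $k(A)=k$, and a basis of $A$ for which this bound is attained. If $d\ge k+2$, the set can be chosen to have only one basis.*

*In particular, $c_n=2^n$.*

Theorem 1 cannot be stated in terms of the points $x\notin\operatorname{conv}(A\setminus\{x\})$. The square $[-1,1]^2$ has no such point, since it is generated both by its four corners and by $\{\pm e_1,\pm e_2\}$. The existence of a basis is not automatic either: the interval $(0,1]$ has none.

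There is nevertheless a canonical form of the theorem, in which only left combinations are used. Call a nonempty set $E\subseteq A$ *extreme* if, whenever a left combination of $x,y\in A$ lies in $E$, at least one of $x,y$ lies in $E$. An *extreme class* is an inclusion-minimal extreme set. For $A\subseteq\mathbb R^n_+$, the set $\{x\}$ is extreme exactly when $x$ is an extreme point in the sense of [GK].

**Theorem 3 (canonical form).** *Let $A$ be nonempty, compact and TC-convex.*

1. *The extreme classes of $A$ are finite and pairwise disjoint. They are singletons if $A$ is TO-convex.*
2. *If $X\subseteq A$ meets every extreme class, then every point of $A$ is a left combination of at most $d(A)+1$ points of $X$.*
3. *If $X\subseteq A$ misses an extreme class, then no point of that class is a left combination of points of $X$.*

Classes with more than one point do occur. In $A=\{\pm(1,1)\}\times[0,1]$, the points $p=(1,1,1)$ and $q=(-1,-1,1)$ form an extreme set. It is minimal, because $p=(1,1,0)\triangleleft q$ and $q=(-1,-1,0)\triangleleft p$.

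Section 6 treats closed unbounded sets.

**Credit for the methods.** Homogenization and the use of minimal elements come from [GK, BSS]. Lemma 4 is a form of the description of hulls in [LS, Proposition 3.21], reproved here for completeness. The dimension count in Section 3 follows the idea relating tropical rank to dimension in [DSS]. For unsigned polytopes, the bound $d+1$ is an easy consequence of that relation. The main work here concerns signs: $\triangleleft$ is neither commutative nor continuous, and (E) produces smaller vectors from larger ones.

## 2. Preliminaries

Absolute values and inequalities of vectors are coordinatewise. We write $y\prec x$ if $|y|\le|x|$ and $|y|\ne|x|$. The set $L(X)$ consists of the left sums of positive multiples of elements of $X$.

For $x\in\mathbb R^n$, put $\hat x=(1,x)$, where the new coordinate has index $0$. Put
$$\hat X=\{\hat x:x\in X\},\qquad H(A)=\{0\}\cup\{\lambda\hat x:\lambda>0,\ x\in A\}.$$
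Directly from the definitions, $A$ satisfies (L) if and only if $H(A)$ is a left cone, and $A$ is TC-convex if and only if $H(A)$ is a TC-cone. The section $z_0=1$ of any TC-cone is TC-convex. Hence
$$\operatorname{cone}\hat X=H(\operatorname{conv}X).\tag{1}$$
Also, $\hat y\in L(\hat X)$ if and only if $y$ is a left combination of points of $X$. If $A$ is compact, then $H(A)$ is closed.

For $m\ge|y|$, call a coordinate $i$ *free* if $m_i>|y_i|$. Define the box
$$Q(y,m)=\{z:\ |z_i|\le m_i\text{ for free }i,\quad z_i=y_i\text{ for all other }i\}.$$
Every vertex of this box has absolute value $m$. A TC-cone containing all the vertices contains the box, by applying (E) to one coordinate at a time. We call $m$ *admissible for $y$ over $X$* if all vertices of $Q(y,m)$ lie in $L(X)$.

**Lemma 4.** *A vector $y$ lies in $\operatorname{cone}X$ if and only if some $m$ is admissible for $y$ over $X$.*

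*Proof.* Sufficiency was just noted. The set of vectors having an admissible $m$ contains $L(X)$ and is closed under nonnegative scaling. We show that it is closed under $\triangleleft$ and satisfies (E).

Let $m,m'$ be admissible for $y,y'$, and put $M=\max(m,m')$. Let either $z=y\triangleleft y'$, or $z\in[y,y']$ where $y,y'$ differ only in the sign of coordinate $j$. We claim that $M$ is admissible for $z$.

Write a vertex of $Q(z,M)$ as $(\sigma_iM_i)_i$ with $\sigma_i=\pm1$. Thus $\sigma_iM_i=z_i$ whenever $M_i=|z_i|$. In the segment case, exchange $(y,m)$ and $(y',m')$ if necessary so that $\sigma_jy_j\ge0$. Let $v,v'$ be the vertices of $Q(y,m),Q(y',m')$ that have sign $\sigma_i$ in each of their free coordinates. We check that $(v\triangleleft v')_i=\sigma_iM_i$ for all $i$.

Suppose first that $z_i=y_i\triangleleft y_i'$.

* If $m_i=M_i$, then $(v\triangleleft v')_i=v_i$. Either $m_i>|y_i|$, or $|y_i|=M_i$ and $v_i=y_i=z_i$. In both cases $v_i=\sigma_iM_i$.
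* If $m_i<M_i$, then $(v\triangleleft v')_i=v'_i$. Either $m'_i>|y'_i|$, or $|y'_i|=M_i>|y_i|$ and $v'_i=y'_i=z_i$. In both cases $v'_i=\sigma_iM_i$.

Only coordinate $j$ in the segment case remains. There $v_j=\sigma_jm_j$, which suffices if $m_j=M_j$. Otherwise $m'_j>m_j\ge|y'_j|$, so $v'_j=\sigma_jM_j$. ∎

## 3. The exact count

**Proposition 5.** *Let $X\subseteq\mathbb R_+\times\mathbb R^n$, let $A=\{x:\hat x\in\operatorname{cone}X\}$, and let $y\in A$. Then $\hat y\in\operatorname{cone}X'$ for some $X'\subseteq X$ with $|X'|\le N(A)$. If $\hat y\in L(X)$, then $\hat y$ is a left sum of at most $d(A)+1$ positive multiples of elements of $X$.*

*Proof.* Put $d=d(A)$. Choose $m$ admissible for $\hat y$ over $X$ so that the set $F$ of free coordinates has the least possible size $f$. If $\hat y\in L(X)$, then $f=0$. Put $Q=Q(\hat y,m)$ and $G=\operatorname{supp}m\setminus F$.

Coordinate $0$ is nonnegative on $L(X)$, so $0\in G$ and $Q\subseteq\hat A$. Therefore $f\le k(A)$. Since $2^f-f$ is nondecreasing on the nonnegative integers, it suffices to prove the bound $2^f+d-f$.

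Express each vertex of $Q$ as a left sum of positive multiples of elements of $X$. Call the finitely many multiples that occur *terms*. Each term $u$ satisfies $|u|\le m$. We say that a vector $u$ with $|u|\le m$ *hits* $i$ if $|u_i|=m_i>0$.

**Step 1: decomposition into blocks.** Let $R\subseteq\operatorname{supp}m$ be nonempty. A term *fits* a vertex $v$ on $R$ if it hits some coordinate of $R$ and agrees with $v$ at every coordinate of $R$ that it hits. Every vertex is fitted on $R$ by some term, namely the first term in its expression that hits a coordinate of $R$.

Start with $R_1=\operatorname{supp}m$. Given $R_j\ne\emptyset$, choose an inclusion-minimal set $W_j$ of terms such that every vertex is fitted on $R_j$ by a member of $W_j$. Let $V_j\neq\emptyset$ be the set of coordinates of $R_j$ hit by members of $W_j$, and put $R_{j+1}=R_j\setminus V_j$. This gives a partition $V_1,\dots,V_p$ of $\operatorname{supp}m$. We call $(V_j,W_j)$ the $j$th *block* and put $f_j=|V_j\cap F|$. The blocks have three properties.

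* **(a)** No member of $W_j$ hits a coordinate of $V_l$ with $l>j$.
* **(b)** For each vertex $v$, some left sum of members of $W_j$ agrees with $v$ on $V_j$.
* **(c)** $|W_j|\le2^{f_j}$. If equality holds and $V_j\subseteq F$, then the restrictions to $V_j$ of the members of $W_j$ are exactly the vectors $(\pm m_i)_{i\in V_j}$.

Property (a) holds by construction.

For (b), let $s$ be a left sum of members of $W_j$, initially the empty one. Suppose that $s$ agrees with $v$ on the set $I$ of coordinates of $V_j$ that it hits, and that $I\ne V_j$. The members of $W_j$ whose hits in $V_j$ all lie in $I$ form a proper subset of $W_j$. By minimality, some vertex $v'$ is fitted on $R_j$ by none of them.

Let $v''$ be the vertex equal to $v'$ on $I$ and to $v$ elsewhere, and let $u\in W_j$ fit $v''$ on $R_j$. Then $u$ hits a coordinate of $V_j\setminus I$, since otherwise it would fit $v'$. It agrees with $v$ at each such coordinate. So $s\triangleleft u$ has the same property as $s$, with a larger set $I$. Iterating proves (b).

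For (c), whether a member of $W_j$ fits $v$ depends only on the restriction of $v$ to $V_j$. There are $2^{f_j}$ such restrictions. By minimality, each member fits a restriction that no other member fits, which gives the inequality. If equality holds, each member fits just one restriction, and so it hits every coordinate of $V_j\cap F$. This proves (c).

By (a), concatenating the sums from (b) in the order $j=1,\dots,p$ gives $v$. So the terms in $\bigcup_j W_j$ suffice to generate $\hat y$.

**Step 2: the dimension.** Let $g\ge1$ be the number of sets $V_j$ that meet $G$. We claim that
$$f+g\le d+1.\tag{2}$$

Choose $\theta\in(0,1)$ such that $|u_i|<\theta m_i$ whenever $u$ is a term with $|u_i|<m_i$. For $1>t_1>\dots>t_p>\theta$, multiply the members of $W_j$ by $t_j$ in the concatenated expression of a vertex $v$. By (a), the result equals $t_jv$ on each $V_j$. Hence $\operatorname{cone}X$ contains the box obtained from $Q$ by multiplying the coordinates in $V_j$ by $t_j$, for each $j$.

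Consider the linear space of vectors that vanish outside $\operatorname{supp}m$ and are proportional to $\hat y$ on each set $V_j\cap G$ separately. It has dimension $f+g$. As the $t_j$ vary, the boxes cover a nonempty open subset of this space, on which $z_0>0$. Dividing by $z_0$ shows that $A$ contains a nonempty open subset of an affine space of dimension $f+g-1$. This proves (2).

**Step 3: a first count.** If $f=0$, then each $W_j$ has one member and $p=g\le d+1$. This proves both assertions in that case.

Let $f\ge1$, and let $g_0\le g$ be the number of blocks with $f_j=0$. Then
$$\sum_j|W_j|\le g_0+\sum_{f_j>0}2^{f_j}\le g+2^f\le 2^f+d-f+1 .$$
We are done unless equality holds throughout, so assume that it does. Then $g_0=g$ and $|W_j|=2^{f_j}$ for all $j$. Each block is therefore of one of two kinds.

* A *single* block has $V_j\subseteq G$ and one term, which agrees with $\hat y$ on $V_j$.
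* A *full* block has $V_j\subseteq F$ and one term for each vector $(\pm m_i)_{i\in V_j}$.

Every vertex is the left sum of one term from each block, taken in order. It remains to dispense with one term.

**Step 4: we may assume that the term of some single block hits a coordinate of $F$.** Let $t\in[0,1]$ be the largest of the numbers $|y_i|/m_i$ and $|u_i|/m_i$, where $i\in F$ and $u$ is the term of a single block. If $t=1$, the assertion holds, because $|y_i|<m_i$ on $F$.

Suppose $t<1$. Define $m'$ by $m'_i=tm_i$ on $F$ and $m'_i=m_i$ elsewhere. Multiply the terms of all full blocks by $t$. Move the full blocks in front of the single blocks, keeping the order within each kind.

The rescaled terms hit no coordinate of $G$, and the terms of the single blocks are bounded by $m'$ in absolute value. Taking one term from each block in the new order therefore produces every vector that equals $\hat y$ outside $F$ and has entries $\pm m'_i$ on $F$. So $m'$ is admissible.

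By the minimality of $f$, we have $m'_i>|y_i|$ for all $i\in F$. Thus $t>0$, and $t$ is attained by the term of a single block. With $m'$ in place of $m$, property (a) and the descriptions of the two kinds of block still hold. The assertion now holds as well.

**Step 5: removing a term.** Let $l$ be the first single block whose term $u$ hits a coordinate of $F$. Let $j$ be the last full block in which $u$ hits a coordinate, say $i\in V_j$. By (a), $j<l$.

Choose $w\in W_j$ that agrees with $u$ at all coordinates of $V_j$ hit by $u$. Let $w'\in W_j$ be the term whose restriction to $V_j$ differs from that of $w$ exactly at $i$. Then $u\triangleleft w'$ and $w$ agree on $V_j$.

Consider the expression of a vertex that uses $w$ for block $j$. Replace $w$ by $w'$. Then move the terms of the single blocks with index in $\{j+1,\dots,l\}$ to just before $w'$, keeping their order. We check that the value is unchanged on each $V_h$.

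* If block $h$ is single, or if $h<j$, its term is still preceded only by terms of earlier blocks. So (a) applies.
* If block $h$ is full and $h>j$, no moved term hits a coordinate of $V_h$, by the choice of $l$ and $j$.
* If $h=j$, the only term before $w'$ that hits a coordinate of $V_j$ is $u$. The value on $V_j$ is that of $u\triangleleft w'$, which is that of $w$.

Thus $w$ is not needed, and $2^f+d-f$ terms suffice. ∎

**Proof of Theorem 2.** The upper bound follows from Proposition 5 and (1).

For sharpness, choose vectors $a_\sigma\in(0,1]^{d-k}$ for $\sigma\in\{\pm1\}^k$. Put
$$X=\{(\sigma,a_\sigma):\sigma\in\{\pm1\}^k\}\cup\{(0,4e_j):1\le j\le d-k\}\subseteq\mathbb R^k\times\mathbb R^{d-k}$$
and $A=\operatorname{conv}X$. The set $A$ is bounded. It is closed because the hull of a finite set is an intersection of closed tropical halfspaces [LS].

For each $c\in[1,4]^{d-k}$ and each $\sigma$, the point $(\sigma,c)$ is a left combination of points of $X$. Hence $A\supseteq[-1,1]^k\times[1,4]^{d-k}$. It follows that $d(A)=d$ and $k(A)=k$.

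Let $y=(0,\mathbf 2)\in A$, where $\mathbf 2=(2,\dots,2)$. Suppose that $y\in\operatorname{conv}X'$ with $X'\subseteq X$, and take $m$ admissible for $\hat y$ over $\hat X'$. Only the coordinates $1,\dots,k$ can be free. So each vertex of $Q(\hat y,m)$ corresponds to a left combination of points of $X'$ whose last part is $\mathbf 2$.

Such a combination must use every $(0,4e_j)$, each with weight at most $1/2$. Hence some $(\sigma,a_\sigma)$ has weight $1$, and $m_1=\dots=m_k=1$. The vertices are therefore all the vectors $(1,\tau,\mathbf 2)$ with $\tau\in\{\pm1\}^k$. The first point of weight $1$ in a left combination equal to $(\tau,\mathbf 2)$ must be $(\tau,a_\tau)$. So $X'=X$. Thus $y$ needs all $2^k+d-k$ points of $X$, and in particular $X$ is a basis.

We always have $N(A)\le2^{d(A)}\le2^n$, so the case $k=d=n$ gives $c_n=2^n$. The assertion about a unique basis is proved at the end of Section 4. ∎

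## 4. Descent and extreme classes

The next lemma replaces the minimal-element argument of [GK]. It is important that $P$ need not be closed.

**Lemma 6 (descent).** *Let $C\subseteq\mathbb R^n$ be closed, let $P\subseteq\mathbb R^n$ be a left cone, and let $x\in C\setminus P$. Then there is $z\in C$ with $|z|\le|x|$ that is not a left sum of vectors in $P\cup\{y\in C:y\prec z\}$.*

*Proof.* Consider the vectors $w\in P$ with $|w|\le|x|$ and $w_i\ne-x_i$ for all $i\in\operatorname{supp}x$. The vector $0$ is one of them. Choose one for which
$$R=\{i\in\operatorname{supp}x:\ |w_i|<|x_i|\}$$
is inclusion-minimal. Since $x\notin P$, the set $R$ is nonempty. Define
$$K=\{y\in\mathbb R^n:\ |y|\le|x|,\quad y_i\ne-x_i\text{ for all }i\in R,\quad y_i=x_i\text{ for some }i\in R\}.$$
Then $K\cap P=\emptyset$, because for $y\in K\cap P$ the vector $w\triangleleft y$ would give a smaller set $R$. Also $x\in K\cap C$.

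For $y\in K$, put $I(y)=\{i\in R:y_i=x_i\}$. Choose $z^0\in K\cap C$ with $I=I(z^0)$ inclusion-minimal. The set
$$K'=\{y\in C:\ |y|\le|z^0|,\quad y_i=x_i\text{ for all }i\in I\}$$
is nonempty, compact and contained in $K$. Let $z$ minimize $\sum_i|z_i|$ on $K'$. If $y\in K\cap C$ and $|y|\le|z|$, then $I(y)\subseteq I$. So $I(y)=I$, hence $y\in K'$ and $|y|=|z|$. Thus no $y\in K\cap C$ satisfies $y\prec z$.

Suppose that $z=y^1\triangleleft\dots\triangleleft y^q$. Let $y^h$ be the first term with $|y^h_i|=|x_i|$ for some $i\in R$. At every such $i$ we have $y^h_i=z_i$, and this equals $x_i$ because $z\in K$. So $y^h\in K$. Therefore $y^h$ lies neither in $P$ nor in $\{y\in C:y\prec z\}$. ∎

The vector $z$ of Lemma 6 is not in $P$, so it is nonzero. If $C$ is a cone, the property of not being such a left sum is preserved when $z$ is multiplied by a positive scalar.

**Proof of Theorem 3.** Let $C=H(A)$, which is closed. For $z\in A$, put $C_{\prec z}=\{w\in C:w\prec\hat z\}$. This set depends only on $|z|$. Call $z$ *primitive* if $\hat z$ is not a left sum of vectors in $C_{\prec z}$.

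For $x,z\in A$, write $x\to z$ if $|x|=|z|$ and $\hat z=w\triangleleft\hat x$ for some possibly empty left sum $w$ of vectors in $C_{\prec z}$. This relation is reflexive and transitive. If $x\to z$ and $z$ is primitive, then $x$ is primitive.

Call $x$ and $z$ equivalent if $x\to z\to x$. A *source* is an equivalence class $E$ of primitive points such that $x\to z\in E$ implies $x\in E$. Sources are pairwise disjoint. They are finite, because their points have a common absolute value.

*Every source $E$ is extreme.* Let $z\in E$ and $\hat z=\lambda\hat x\triangleleft\mu\hat y$ with $x,y\in A$. If $|\lambda\hat x|=|\hat z|$, then $\lambda\hat x=\hat z$, so $x=z$. Otherwise $\lambda\hat x\in C_{\prec z}$, and primitivity forces $|\mu\hat y|=|\hat z|$. Then $\mu=1$ and $y\to z$, so $y\in E$.

*Every extreme set $E$ contains a source.* The set $A\setminus E$ satisfies (L), so $P=H(A\setminus E)$ is a left cone properly contained in $C$. Lemma 6 and rescaling give $z\in A$ such that $\hat z$ is not a left sum of vectors in $P\cup C_{\prec z}$. Thus $z$ is primitive, and every $x$ with $x\to z$ lies in $E$. The set of these $x$ is finite and nonempty, so it contains a source.

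It follows that the extreme classes are exactly the sources.

Suppose that $A$ is TO-convex and that $p\ne q$ lie in the same source. Write $\hat q=w\triangleleft\hat p$ as in the definition of $p\to q$. Let $r$ be obtained from $p$ by setting to zero the coordinates where $p$ and $q$ differ. Then $r\in A$, because $r$ is in the box with opposite corners $p\triangleleft q=p$ and $q\triangleleft p=q$. In the changed coordinates $w$ must agree with $\hat q$, so $\hat q=w\triangleleft\hat r$. Since $\hat r\prec\hat q$, this contradicts primitivity. Part 1 follows.

Let $X$ meet every extreme class. The left combinations of points of $X$ form a subset of $A$ satisfying (L). If its complement in $A$ were nonempty, it would be extreme, and so it would contain an extreme class missed by $X$. Hence every point of $A$ is a left combination of points of $X$. The last assertion of Proposition 5 gives the bound in part 2.

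Part 3 holds because the complement in $A$ of an extreme set satisfies (L). ∎

**The unsigned case.** For $X\subseteq\mathbb R_+^n$, the hull $\operatorname{conv}X$ consists of the left combinations of points of $X$. So Theorem 3 gives the following fact.

> $(*)$ A subset of a compact max-plus convex set $A\subseteq\mathbb R^n_+$ generates $A$ if and only if it contains all extreme points. These points form the only basis of $A$.

**End of the proof of Theorem 2.** Let $d\ge k+2$, and choose the vectors $a_\sigma$ in Section 3 pairwise incomparable. Let $\rho$ be the projection onto the last $d-k$ coordinates. These coordinates are nonnegative on $A$, so $\rho(\operatorname{conv}X')=\operatorname{conv}\rho(X')$ for all $X'\subseteq A$.

No other point of $\rho(X)$ lies below $a_\sigma$, and only $4e_j$ has $j$th coordinate greater than $1$. Hence $\rho(X)$ is a basis of $\rho(A)$. By $(*)$, every generating set of $A$ contains, for each $x\in X$, a point $z$ with $\rho(z)=\rho(x)$.

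We claim that $z=x$. By Lemma 4, $z$ lies in a box whose vertices are left combinations of points of $X$ with projection $\rho(x)$.

* If $\rho(x)=a_\sigma$, only $(\sigma,a_\sigma)$ can have weight $1$ in such a combination.
* If $\rho(x)=4e_j$, no $(\sigma,a_\sigma)$ can have positive weight, because $4e_j$ has a zero coordinate.

In both cases every vertex equals $x$, so $z=x$. Thus every generating set contains $X$, and $X$ is the only basis. ∎

## 5. Existence of bases

Points of extreme classes can become redundant once (E) is allowed, as $0$ does in $[-1,1]$. To obtain a basis, we remove redundancy one support at a time.

Fix a nonempty $S\subseteq\{1,\dots,n\}$. Let $\pi$ be the map that sets the coordinates outside $S$ to zero. For a TC-cone $D$ and signs $\sigma=(\sigma_i)_{i\notin S}$, put
$$D_\sigma=\{w\in D:\ \sigma_iw_i\ge0\text{ for all }i\notin S\}.$$
Both $D_\sigma$ and $\pi(D_\sigma)$ are left cones.

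**Lemma 7.** *If $x\in\pi(D_\sigma)$ for every $\sigma$, then $x\in D$.*

*Proof.* For $J$ disjoint from $S$, we show by induction on $|J|$ that every $D_\sigma$ contains a vector $w$ that vanishes on $J$ and has $\pi w=x$. The case $J=\emptyset$ is the hypothesis. The case where $J$ is the complement of $S$ is the conclusion.

Let $j\notin S\cup J$. Take such vectors for $\sigma$ and for $\sigma$ with its $j$th sign reversed. If either vanishes at $j$, it serves for $J\cup\{j\}$ and $\sigma$.

Otherwise, multiply one of them by a scalar in $(0,1]$ to obtain vectors $a,b\in D$ with $a_j=-b_j$. We have $a_ib_i\ge0$ for all $i\ne j$. So $a\triangleleft b$ and $b\triangleleft a$ differ only in the sign of coordinate $j$. By (E), their midpoint lies in $D$. It lies in $D_\sigma$, vanishes on $J\cup\{j\}$ and projects to $x$. ∎

For a cone $C$, let $C_S$ be the set of its elements with support exactly $S$.

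**Proposition 8.** *Let $C$ be a closed TC-cone. Let $Y\subseteq C$ contain every element of $C$ whose support is a proper subset of $S$. Then there is $B\subseteq C_S$ such that*
$$C_S\subseteq\operatorname{cone}(Y\cup B)\qquad\text{and}\qquad b\notin\operatorname{cone}\bigl(Y\cup(B\setminus\{b\})\bigr)\ \text{ for all }b\in B .$$

*Proof.* For each $m\in\mathbb R^n_+$ with support $S$ and $\max_im_i=1$, put
$$T_m=\{x\in C:|x|=m\},\qquad Z_m=\{x\in C_S:\ |x|\text{ is not proportional to }m\}.$$
The set $T_m$ is finite. So we can choose an inclusion-minimal $B_m\subseteq T_m$ with
$$T_m\subseteq\operatorname{cone}(Y\cup Z_m\cup B_m).\tag{3}$$
Let $B=\bigcup_mB_m$. Since $B\setminus B_m\subseteq Z_m$, the minimality of each $B_m$ gives the second assertion.

Put $D=\operatorname{cone}(Y\cup B)$. We must show that $C_S\subseteq D$. If $|S|=1$, then $Z_m=\emptyset$ and this follows from (3). Let $|S|\ge2$, and suppose that $x\in C_S\setminus D$.

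By Lemma 7, there is $\sigma$ such that $x\notin P:=\pi(D_\sigma)$. By Lemma 6, there is $z\in C$ with $\operatorname{supp}z\subseteq S$ such that
$$z\text{ is not a left sum of vectors in }P\cup\{y\in C:y\prec z\}.\tag{4}$$
Every element of $C$ whose support is a proper subset of $S$ lies in $Y$, and hence in $P$. So $\operatorname{supp}z=S$. After rescaling, $z\in T_m$ for some $m$.

By (3) and Lemma 4, some $M\ge m$ is admissible for $z$ over $Y\cup Z_m\cup B_m$. In particular $Q(z,M)\subseteq C$.

*We claim that $M_i=m_i$ for all $i\in S$.* Suppose that $M_i>m_i$ for some $i\in S$, and put $\lambda=m_i/M_i\in(0,1)$. Let $z'$ and $z''$ be obtained from $z$ by replacing $z_i$ with $0$ and with $z_i/\lambda$, respectively. Both lie in $Q(z,M)$, and $z=z'\triangleleft\lambda z''$. We have $z'\prec z$, and also $\lambda z''\prec z$ because $|S|\ge2$. This contradicts (4) and proves the claim.

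So $Q(z,M)$ has a vertex $v$ with $\pi v=z$ and $v_i=\sigma_iM_i$ for all $i\notin S$. Write
$$v=u^1\triangleleft\dots\triangleleft u^q ,$$
where each term is a positive multiple of an element of $Y\cup Z_m\cup B_m$. Call a term *good* if it lies in $D$. Every other term $u^h$ is a multiple of an element of $Z_m$. Such a term lies in $C$, vanishes outside $S$, and satisfies $|u^h|\le m$ and $|u^h|\ne m$. Thus $u^h\prec z$.

We now replace the good terms by elements of $P$. Choose $\theta\in(0,1)$ such that $|u^h_i|<\theta M_i$ whenever $|u^h_i|<M_i$. Let $g^h$ be the left sum, in order, of the good terms among $u^1,\dots,u^h$. Put
$$w^h=g^h\triangleleft\theta g^q\in D .$$

Let $i\notin S$. The terms that are not good vanish at $i$, so $g^q_i=\sigma_iM_i$. Since $g^h$ is an initial part of the left sum $g^q$, either $g^h_i=\sigma_iM_i$ or $|g^h_i|<\theta M_i$. In both cases $\sigma_iw^h_i\ge0$. Hence $w^h\in D_\sigma$ and $\pi w^h\in P$.

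Set $\tilde u^h=\pi w^h$ if $u^h$ is good, and $\tilde u^h=u^h$ otherwise. All these vectors satisfy $|\tilde u^h|\le m$. Fix $i\in S$, and let $h$ be the first index with $|u^h_i|=m_i$, so that $u^h_i=z_i$. Then $|\tilde u^l_i|<m_i$ for $l<h$, and $\tilde u^h_i=z_i$. Therefore
$$z=\tilde u^1\triangleleft\dots\triangleleft\tilde u^q ,$$
which contradicts (4). ∎

**Proof of Theorem 1.** Let $C$ be a closed TC-cone. List the nonempty sets of coordinates as $S_1,\dots,S_r$, in order of nonincreasing size. For $j=1,\dots,r$, let $B_j$ be given by Proposition 8 with $S=S_j$ and
$$Y=Y_j=\{0\}\cup B_1\cup\dots\cup B_{j-1}\cup C_{S_{j+1}}\cup\dots\cup C_{S_r}.$$
The hypothesis on $Y$ holds because every nonempty proper subset of $S_j$ comes later in the list.

By induction, $Y_j\cup B_j$ generates $C$ for every $j$. Hence $B=B_1\cup\dots\cup B_r$ generates $C$. For $b\in B_j$ we have $B\setminus\{b\}\subseteq Y_j\cup(B_j\setminus\{b\})$, so $b\notin\operatorname{cone}(B\setminus\{b\})$. Thus $B$ is a basis of $C$.

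If $A$ is compact and TC-convex, apply this to the closed TC-cone $H(A)$, and scale each basis vector to have coordinate $0$ equal to $1$. By (1), this gives a basis of $A$. The bound $N(A)$ is given by Theorem 2, and the assertion about $A\subseteq\mathbb R^n_+$ follows from $(*)$. ∎

## 6. Closed unbounded sets

**Corollary 9.** *Let $A\subseteq\mathbb R^n$ be nonempty, closed and TC-convex. Then the closure of $H(A)$ is a TC-cone. It has a basis consisting of points $(1,b)$ with $b\in A$ and directions $(0,r)$. A point $y$ lies in $A$ if and only if $\hat y$ lies in the TC-cone generated by at most $N(A)$ members of this basis.*

For $A\subseteq\mathbb R^n_+$, this is the decomposition into extreme points and extreme recession directions of [GK, Theorem 3.3], with $d(A)+1$ in place of $n+1$.

*Proof.* We first show that the closure $\overline C$ of any TC-cone $C$ is a TC-cone. It is clearly closed under nonnegative scaling.

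The scalar operation $\triangleleft$ is continuous at $(a,b)$ unless $a=-b\ne0$. So for $x,y\in\overline C$, we have $x\triangleleft\theta y\in\overline C$ for all $\theta<1$ close enough to $1$. Letting $\theta\uparrow1$ gives $x\triangleleft y\in\overline C$.

Now let $x,y\in\overline C$ differ only in the sign of coordinate $j$, with $x_j\neq0$. Choose $x^s\to x$ with $x^s\in C$. Then choose $y^s\to y$ with $y^s\in C$ such that $|y^s_i|<|x^s_i|/2$ whenever $x_i=0\ne x^s_i$. For large $s$, put $\lambda_s=|x^s_j|/|y^s_j|$, which tends to $1$.

For large $s$, the relation $x^s_i=-\lambda_sy^s_i\ne0$ holds exactly for $i=j$. So $x^s\triangleleft\lambda_sy^s$ and $\lambda_sy^s\triangleleft x^s$ differ only in the sign of coordinate $j$, and the segment between them lies in $C$. These two vectors converge to $x$ and $y$. Hence $[x,y]\subseteq\overline C$.

Take $C=H(A)$. Since $A$ is closed, the section $z_0=1$ of $\overline C$ is $\hat A$. Theorem 1 gives a basis of $\overline C$, which we rescale into the stated form. Proposition 5 gives the bound. ∎

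## References

* **[BSS]** P. Butkovič, H. Schneider, S. Sergeev, *Generators, extremals and bases of max cones*, Linear Algebra Appl. 421 (2007). arXiv:math/0604454.
* **[DSS]** M. Develin, F. Santos, B. Sturmfels, *On the rank of a tropical matrix*, in Combinatorial and Computational Geometry, MSRI Publ. 52 (2005).
* **[GK]** S. Gaubert, R. D. Katz, *The Minkowski theorem for max-plus convex sets*, Linear Algebra Appl. 421 (2007). arXiv:math/0605078.
* **[H]** S. Helbig, *On Carathéodory's and Kreĭn–Milman's theorems in fully ordered groups*, Comment. Math. Univ. Carolin. 29 (1988).
* **[LS]** G. Loho, M. Skomra, *Signed tropical halfspaces and convexity*. arXiv:2206.13919.
* **[LV]** G. Loho, L. A. Végh, *Signed tropical convexity*, ITCS 2020, LIPIcs 151, 24:1–24:35. arXiv:1906.06686.
* **[ORS]** J. A. Olarte, F. Rincón, B. Smith, *The topology of real tropical linear spaces*. arXiv:2612.01369.
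* **[P]** P. Poncet, *Convexities on ordered structures have their Krein–Milman theorem*. arXiv:1301.0760.
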